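# Comparison and non-uniqueness for complex Monge–Ampère flows with moving degeneracies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a viscosity comparison principle for $(dd^cu)^n=e^{\partial_tu+F}f(t,z)\,dV$ that needs neither the holomorphic invariance nor the exponential flatness of $f$ assumed by Do and Pham. It yields a unique solution of the Cauchy–Dirichlet problem for every nonzero real-analytic density $f\ge0$. We also answer the general well-posedness question recorded by Do and Pham: existence and uniqueness can both fail for $C^\infty$ densities.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a smooth bounded strongly pseudoconvex domain, $\Omega_T=(0,T)\times\Omega$, and $Hu=(u_{j\bar k})$. We study
$$\det Hu=e^{\partial_tu+F(t,z,u)}f(t,z)\quad\text{in }\Omega_T.\tag{1}$$
Here $f\ge0$ is bounded and continuous on $[0,T]\times\Omega$. The function $F$ is continuous on $[0,T]\times\overline\Omega\times\mathbb R$ and nondecreasing in its last variable.

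We use the viscosity notions of [EGZ]. A subsolution is upper semicontinuous, and its $C^{1,2}$ upper test functions satisfy "$\ge$" in (1). Its slices $u(t,\cdot)$ are plurisubharmonic (psh) [EGZ, Corollary 3.7]. A supersolution is lower semicontinuous, and its lower test functions $q$ with $Hq>0$ satisfy "$\le$".

We say that **comparison holds** for $f$ if, for every $F$, every bounded subsolution $u$ and every bounded supersolution $v$, semicontinuous on $[0,T)\times\overline\Omega$,
$$\sup_{\Omega_T}(u-v)\le\sup_{\partial_P\Omega_T}(u-v)_+ ,$$
where $\partial_P$ is the parabolic boundary.

The Cauchy–Dirichlet problem **(CD)** asks for a solution $u\in C([0,T)\times\overline\Omega)$ with lateral values $\varphi\in C([0,T]\times\partial\Omega)$ and compatible psh initial value $u_0\in C(\overline\Omega)$. The datum $u_0$ is *admissible* if it is a uniform limit from above of continuous viscosity supersolutions $w_k$ of $\det Hw_k= C_kf(0,\cdot)$, with constants $C_k$. This is automatic if $f(0,\cdot)>0$ a.e. [DLT, Corollary 1.4].

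### Previous results

Eyssidieux, Guedj and Zeriahi [EGZ] proved comparison when $f>0$, when $f$ is independent of $t$, or when $u$ or $v$ is locally Lipschitz in $t$. Do, Le and Tô [DLT] treated densities that are almost monotone in $t$. The related results in [GLZ, Do, Ka] concern densities or measures independent of $t$.

The best result I know for moving zero sets is that of Do and Pham [DP]. They take holomorphic maps $\Phi(s,\cdot)$, $C^1$ in $s$, with $\Phi(0,\cdot)=\mathrm{id}$ and $X=\partial_s\Phi(0,\cdot)$. They assume, locally uniformly:

* **(I)** $f(t+s,\Phi(s,z))\le(1+o(1))f(t,z)$ as $s\to0$;
* **(Fl)** $f(t_0,z)\le\exp\big(b-a|\langle z-z_0,X(z_0)\rangle|/|z-z_0|^2\big)$ whenever $f(t_0,z_0)=0$, where $a,b>0$.

By semicontinuity and compactness, their conclusion is equivalent to $u\le v$ for bounded sub- and supersolutions of (CD). Condition (Fl) forces vanishing of infinite order in the direction of motion, so it excludes even $f=|z-t\zeta|^2$ with $\zeta\neq0$. Do and Pham expect that (Fl) can be removed. They also state that existence and uniqueness for general $f$ is open.

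### New results

Put $Z=\{f=0\}\cap\Omega_T$ and
$$L=\log^+\frac1f\in[0,\infty],\qquad \Lambda_h(t,z)=\frac1h\min\Big\{1,\int_t^{t+h}L(s,z)\,ds\Big\}.$$
Let $Z_0$ be the set of $(t,z)\in Z$ such that $L(\cdot,z)$ is integrable near $t$.

A **moving null set** is a set $\Psi(I\times N)$, where $\Psi(t,w)=(t,\psi(t,w))$ is a bi-Lipschitz map of an open cylinder $I\times W$ onto an open set, and $N\subset W\subset\mathbb C^n$ is a Borel set of measure zero. A level set of a $C^1$ function with $\nabla_z\ne0$ is locally of this form.

**Theorem 1.** *Assume:*

* **(H1)** *each point of $Z$ has a neighbourhood $U$ such that, for some $\varepsilon>0$ and $\xi\in\mathbb C^n$,*
$$\limsup_{h\downarrow0}\int_U f(t,z)\,e^{\varepsilon\Lambda_h(t,\,z+h\xi)}\,dt\,dz<\infty;$$
* **(H2)** *$Z_0$ is covered by countably many moving null sets.*

*Then comparison holds. If $u_0$ is admissible, (CD) has exactly one solution.*

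**Corollary 2.** *These conclusions hold if, near each $(t_0,z_0)\in Z$, one of the following is true.*

**(a)** *$f^{-\varepsilon}$ is integrable for some $\varepsilon>0$, and $Z$ is invariant under the flow of $\partial_t+X(t,z)$ for some real Lipschitz vector field $X$.*

**(b)** *$f\ge|g|^m$, where $m>0$, $g$ is smooth and real, and $g(t_0,\cdot)$ vanishes to finite order at $z_0$.*

**(c)** *The function $\omega=1/(1+L)$ satisfies $\omega(t,z)\le C(\omega(t+s,z)+s)$ for small $s\ge0$.*

**(d)** *$C^{-1}\Gamma(\varrho)\le f\le C\,\Gamma(\varrho)$, where $\Gamma\ge0$ is continuous and nondecreasing, $\varrho\in C^1$, and $\nabla_z\varrho\neq0$.*

*In particular, the theorem of Do and Pham holds without (Fl) whenever some negative power of $f$ is locally integrable.*

In (a), only the zero set must be invariant, and the flow need not be holomorphic. Cases (b)–(d) assume no invariance, and in (b) and (c) the zero set may appear, disappear or change topology. Case (c) contains the explicit examples of [DP].

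**Theorem 3.** *Let $f\not\equiv0$ be real-analytic near $[0,T]\times\overline\Omega$. Then (CD) has exactly one solution for all $F,\varphi,u_0$.*

**Theorem 4.** *Let $\Omega$ be the unit ball, $T=3$ and $F=0$.*

1. *There are $f=f(t)\in C^\infty$ and admissible data for which (CD) has infinitely many solutions.*
2. *For $0<\beta<1$, let $f=\exp(-(1-t)^{-\beta})$ for $t<1$ and $f=0$ for $t\ge1$. There are admissible data for which (CD) has no solution.*
3. *Put $y=|z|^2-\frac14$. For every $\gamma>1$ there is $f\in C^\infty$, vanishing exactly where $y=0$, with $f\ge\exp(-C\log^\gamma(1/|y|))$, for which comparison fails, even for continuous $u,v$.*

Parts 1 and 2 answer the general question negatively. Parts 2 and 3 also show that the thresholds in Corollary 2 are sharp. The density in part 2 satisfies (c) when $\beta\ge1$. By part 3, the condition $e^{\varepsilon L}\in L^1$ in (a) cannot be weakened to $e^{L^\beta}\in L^1$ for any $\beta<1$, even for a stationary zero set.

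**Scope.** I do not decide whether (I) alone suffices for every continuous $f$. Nor do I claim that (I) and (Fl) imply (H1) for arbitrarily irregular $f$. The theorem of [DP] is not used below.

**Method.** Time averages of a subsolution may fail badly to be subsolutions near $Z$. At widely separated scales, however, they fail on disjoint sets. Averaging $N$ scales therefore divides the error by $N$, and the Krylov–Tso estimate absorbs what remains. Regularisation in time comes from [EGZ, GLZ]. The use of an Alexandrov-type estimate for viscosity solutions of the elliptic complex equation is due to Wang [Wa].

## 2. Reduction to a local problem

We write $p=(t,z)$. A cylinder is the product of an interval and a ball.

**Lemma 5.** *If comparison fails, there are $p_0\in\Omega_T$, $K>0$, $0<\delta<1$, and bounded functions $u,v$ on a cylinder $Q_1$ centred at $p_0$, such that:*

1. *$u$ is a subsolution and $v$ a supersolution of (1) with $F=0$;*
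2. *$u+Kt$ is nondecreasing in $t$, and $u-\delta|z|^2$ is psh in $z$;*
3. *$u-v$ has a strict maximum at $p_0$.*

*Proof.* Take a pair violating comparison. After adding a nonnegative constant to $v$, we have $u\le v$ on $\partial_P\Omega_T$ and $u>v$ somewhere. Let $\Omega\subset\{|z|<R\}$ and
$$\chi=2\delta(|z|^2-R^2)-\frac{\delta}{T-t},$$
with $\delta$ so small that $\sup(u+\chi-v)>0$. For some $a>0$, the function $u+\chi-v$ is negative on $[0,a]\times\overline\Omega$ and on the lateral boundary.

The upper semicontinuous functions
$$u^K(t,z)=\max_{0\le s\le t}\big(u(s,z)-K(t-s)\big)$$
decrease to $u$ as $K\to\infty$. Since $\chi\to-\infty$ as $t\to T$, compactness shows that $u^K+\chi-v$ is negative on the same sets for large $K$. Fix such a $K$ with also
$$Ka>\operatorname{osc}u,\qquad e^{-K+\max F(\cdot,\,\sup u)}\sup f\le\delta^n.\tag{2}$$
Then $u^K+\chi-v$ attains a positive maximum at some $p_0=(t_0,z_0)\in\Omega_T$ with $t_0>a$. For $t>a$, only $s\ge t-a$ matters in the definition of $u^K$, so $u^K(t,\cdot)$ is psh.

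Put $\alpha=u^K(p_0)$ and $\beta=v(p_0)$, so that $\alpha>\beta$. Let $F_0=F(p_0,\alpha)$ and $\sigma=\delta/(4T^2)$. Choose $\eta>0$ such that, for $p$ near $p_0$,
$$F(p,\alpha-2\eta)\ge F_0-\sigma,\qquad F(p,\beta+\eta)\le F_0+\sigma .$$
Set
$$u'=\max\{u^K,\ \alpha-\eta-K(t-t_0)\},\qquad v'=\min\{v,\beta+\eta\}.$$
By semicontinuity, $u'+\chi-v'$ still has a local maximum at $p_0$. Near $p_0$ we have $u'\ge\alpha-2\eta$. The functions
$$\hat u=u'+\chi-\delta|z-z_0|^2-(t-t_0)^2+(F_0+\sigma)t,\qquad \hat v=v'+(F_0+\sigma)t$$
satisfy 2 and 3 near $p_0$, with a larger $K$ in 2. Constants are supersolutions, so $v'$ is one. Hence $\hat v$ is a supersolution with $F=0$.

Let $q$ touch $\hat u$ from above at $p=(t,z)$ near $p_0$, with $|t-t_0|\le\sigma$. The corresponding test function $q'$ for $u'$ satisfies
$$Hq=Hq'+\delta\,\mathrm{Id},\qquad Hq'\ge0,\qquad q_t\le q'_t+F_0-\sigma .$$
If $u'(p)=u(p)$, then $q'$ tests $u$, and $\det Hq\ge e^{q'_t+F_0-\sigma}f\ge e^{q_t}f$.

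If $u'(p)>u(p)$, then $u'(t',z)\ge u'(p)-K(t'-t)$ for all $t'$ near $t$, on both sides. Thus $q'_t=-K$, and (2) gives $\det Hq\ge\delta^n\ge e^{q_t}f$. So $\hat u,\hat v$ are as required. ∎

## 3. Regularisation

Assume (H1) and (H2), and let $u,v,p_0$ be as in Lemma 5. Condition (H1) holds trivially near points where $f>0$. We can therefore fix a cylinder $Q\Subset Q_1$, centred at $p_0$, on which it holds. Put $G=\{f>0\}\cap Q_1$.

The distribution $\mu=\partial_tu+K$ is a positive measure. It disintegrates as $\mu_z(dt)\,dz$, where $\mu_z$ is the Stieltjes measure of $t\mapsto u(t,z)+Kt$.

**Lemma 6.** *The measure $\mu$ vanishes on moving null sets. Consequently, for a.e. $z$, the set $\{t:(t,z)\in Z_0\}$ is $\mu_z$-null.*

*Proof.* The slices $u(t,\cdot)$ are uniformly bounded and subharmonic, hence uniformly bounded in $W^{1,1}_{\rm loc}$. So $u\in BV_{\rm loc}$.

Let $\Psi(I\times N)$ be a moving null set, and work in $\Psi^{-1}(Q_1)$. By bi-Lipschitz invariance of $BV$ [AFP, Theorem 3.16], $\tilde u=u\circ\Psi$ is in $BV_{\rm loc}$, and $|Du|(\Psi(E))\le C|D\tilde u|(E)$ for Borel sets $E$. Since $\Psi$ preserves time slices, $D_w\tilde u\in L^1_{\rm loc}$. The slicing formula [AFP, §3.11] gives
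$$|D_t\tilde u|(I\times N)=\int_N|D\tilde u(\cdot,w)|(I)\,dw=0.$$
Thus $|Du|$ and Lebesgue measure both vanish on $\Psi(I\times N)$. ∎

For smooth $\phi$ with $H\phi>0$, write
$$\mathcal D\phi=\partial_t\phi-\log\det H\phi .$$
This expression is convex in $\phi$.

**Lemma 7.** *There are $\varepsilon_1>0$ and smooth functions $u_j$ near $\overline Q$, with $|u_j|\le\sup|u|$ and $Hu_j\ge\delta\,\mathrm{Id}$, such that:*

1. *$\liminf u_j(p_0)\ge u(p_0)$ and $\limsup\max_{\partial Q}(u_j-v)\le\max_{\partial Q}(u-v)$;*
2. *$\limsup\max_S fe^{\mathcal Du_j}\le1$ for every compact $S\subset\overline Q\cap G$;*
3. *$\sup_j\int_Q fe^{\varepsilon_1\mathcal Du_j}<\infty$.*

*Proof.* For a positive definite Hermitian matrix $A$, put $c_A=-\log\det A-n$. For $B>0$ we have the classical formula
$$\log\det B=\inf_A\big(\operatorname{tr}(AB)+c_A\big).\tag{3}$$
Hence, for each constant $A$,
$$\partial_tu\le\operatorname{tr}(AHu)+c_A-\log f\quad\text{in }G\tag{4}$$
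in the viscosity sense. It also holds in distributions. Indeed, the sup-convolutions of $u$ satisfy (4) a.e. up to a locally uniform error $o(1)$, the singular parts of their Hessians are nonnegative, and they decrease to $u$.

By (3) and $Hu\ge\delta\,\mathrm{Id}$, the distribution $m_A=\operatorname{tr}(AHu)+c_A-n\log\delta$ is a positive measure on $Q_1$. Since $\delta<1$, (4) gives
$$\mathbf 1_G\,\mu\le m_A+(K+L)\mathbf 1_G\,dt\,dz.\tag{5}$$

Let $u_h(t,z)=h^{-1}\int_t^{t+h}u(s,z)\,ds$. We claim that, in distributions near $\overline Q$,
$$\partial_tu_h\le\operatorname{tr}(AHu_h)+c_A+C_0(1+\Lambda_h),\qquad C_0=1+\operatorname{osc}u+n|\log\delta|.\tag{6}$$

Let $E=\{(t,z):\int_t^{t+h}L(s,z)\,ds<1\}$. Outside $E$ we have
$$\partial_tu_h\le(\operatorname{osc}u)/h=(\operatorname{osc}u)\Lambda_h.$$
If $(t,z)\in E$, every zero $(s,z)$ of $f$ with $t<s<t+h$ lies in $Z_0$. So by Lemma 6, for a.e. $(t,z)\in E$,
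$$\partial_tu_h(t,z)+K=\frac1h\int_{(t,t+h)}\mathbf 1_G(s,z)\,\mu_z(ds).$$
For a Borel function $g$, put $g^\vee(s,z)=h^{-1}\int_{s-h}^sg(t,z)\,dt$. For a test function $\zeta\ge0$, Fubini's theorem and (5) give
$$\int_E\zeta\,(\partial_tu_h+K)=\int_G(\zeta\mathbf 1_E)^\vee d\mu\le\int\zeta^\vee dm_A+\int_E\zeta\,(K+\Lambda_h).$$
The first term on the right is the pairing of $\zeta$ with $\operatorname{tr}(AHu_h)+c_A-n\log\delta$. Adding the estimate outside $E$ proves (6).

A segment is non-thin at its endpoint [Ra, Theorem 3.8.3]. So there are $h_j\downarrow0$ with $u(t_0,z_0+h_j\xi)\to u(p_0)$. Let $\rho_r$ be a radial mollifier in $(t,z)$, and set
$$u_j(t,z)=(u_{h_j}*\rho_{r_j})(t,z+h_j\xi),\qquad 0<r_j\le h_j^2 .$$

The function $u_h$ is psh in $z$, is $(\operatorname{osc}u)/h$-Lipschitz in $t$, and satisfies $u_h\ge u-Kh$. Therefore $u_j(p_0)\ge u(t_0,z_0+h_j\xi)-O(h_j)$. Also, $u_j(p)$ is an average of $u$ over an $O(h_j)$-neighbourhood of $p$. With semicontinuity, this gives 1.

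Averaging (4) and applying (3) pointwise gives 2, because $\log f$ is uniformly continuous near $S$.

In the same way, (6) gives
$$\mathcal Du_j\le C_0\big(1+(\Lambda_{h_j}*\rho_{r_j})(t,z+h_j\xi)\big).$$
For fixed $h$, the function $\Lambda_h$ is bounded, and $\Lambda_h*\rho_r\to\Lambda_h$ a.e. as $r\to0$. By dominated convergence and (H1), sufficiently small $r_j$ give 3 with $\varepsilon_1=\varepsilon/C_0$. ∎

## 4. Proof of Theorem 1

For $\tau\in\mathbb R$ and a real symmetric matrix $S$ with eigenvalues $\lambda_i$, let $\Theta(\tau,S)=\tau_+\prod_i(\lambda_i)_+$. The Krylov–Tso estimate [Kr, Ts] states that, for $w\in C^2(\overline Q)$,
$$\max_{\overline Q}w-\max_{\partial Q}w\le C_Q\Big(\int_Q\Theta(w_t,-D_z^2w)\Big)^{1/(2n+1)}.\tag{7}$$
It extends to functions that are semiconvex near $\overline Q$, with derivatives taken a.e. Indeed, their mollifications converge uniformly, have uniformly bounded $\Theta$, and have first and second derivatives converging a.e.

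**Lemma 8.** *Let $\phi$ be smooth near $\overline Q$ with $H\phi>0$, and let $0<\theta<1$. Then $w=(1-\theta)\phi-v$ satisfies*
$$\max_{\overline Q}w-\max_{\partial Q}w\le C\theta\Big(\int_Qf^2\big(fe^{\mathcal D\phi}\big)^{2(1-\theta)/\theta}\Big)^{1/(2n+1)},$$
*where $C$ depends only on $n$ and $Q$.*

*Proof.* The inf-convolutions $v_s(p)=\inf_{p'}(v(p')+|p-p'|^2/s)$ are semiconcave and increase to $v$ as $s\downarrow0$. Near $\overline Q$ they are supersolutions for densities $f_s=f+o(1)$, with a uniform error. Put $W=(1-\theta)\phi-v_s$.

Consider a point where $W$ is twice differentiable and $\Theta(W_t,-D^2_zW)>0$. There $B=-HW>0$ and $Hv_s=(1-\theta)H\phi+B>0$. Concavity of $\log\det$ and the supersolution inequality give
$$(\det H\phi)^{1-\theta}\det(B/\theta)^\theta\le\det Hv_s\le e^{(1-\theta)\phi_t-W_t}f_s .$$
Thus
$$e^{W_t/\theta}\det(B/\theta)\le f_s^{1/\theta}e^{(1-\theta)\mathcal D\phi/\theta}.$$
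The standard inequality between the real and complex Hessians of a convex quadratic form gives $\det(-D_z^2W)\le4^n(\det B)^2$. Also $W_t\le\theta e^{2W_t/\theta}$. Therefore
$$\Theta(W_t,-D_z^2W)\le4^n\theta^{2n+1}f_s^{2/\theta}e^{2(1-\theta)\mathcal D\phi/\theta}\quad\text{a.e. in }Q.$$
Apply (7) and let $s\downarrow0$. The maxima converge because $W$ decreases to $w$ on compact sets. ∎

**Proof of Theorem 1.** Suppose comparison fails, and apply Lemmas 5 and 7. Put
$$3\eta=(u-v)(p_0)-\max_{\partial Q}(u-v)>0.$$
After discarding finitely many $j$, we have $u_j(p_0)\ge u(p_0)-\eta$, and $u_j-v\le\max_{\partial Q}(u-v)+\eta$ on $\partial Q$. So every convex combination $\phi$ of the $u_j$ satisfies
$$(\phi-v)(p_0)-\max_{\partial Q}(\phi-v)\ge\eta.\tag{8}$$

Fix an integer $N\ge1$, and put
$$g_j=fe^{\mathcal Du_j},\qquad S_j=\{p\in\overline Q:g_j(p)\ge2^{1/N}\}.$$
Each $g_j$ is continuous and vanishes on $Z$, so $S_j$ is a compact subset of $G$. By Lemma 7(2), we can choose $j_1<\dots<j_N$ inductively so that $S_{j_1},\dots,S_{j_N}$ are pairwise disjoint.

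Let $\phi=N^{-1}\sum_ku_{j_k}$. At each point, at most one $g_{j_k}$ exceeds $2^{1/N}$. By convexity of $\mathcal D$,
$$\big(fe^{\mathcal D\phi}\big)^N\le\prod_kg_{j_k}\le2\max_kg_{j_k}.$$
Choose $\theta=2/(2+\varepsilon_1N)$, so that $2(1-\theta)/\theta=\varepsilon_1N$. Since $f$ is bounded, Lemma 7(3) gives
$$\int_Qf^2\big(fe^{\mathcal D\phi}\big)^{\varepsilon_1N}\le2^{\varepsilon_1}\sum_k\int_Qf^{2+\varepsilon_1}e^{\varepsilon_1\mathcal Du_{j_k}}\le CN .$$
Now (8) and Lemma 8 yield
$$\eta\le2\theta\sup|u|+C\theta N^{1/(2n+1)},$$
with $C$ independent of $N$. The right side tends to $0$ as $N\to\infty$. This contradiction proves comparison.

Uniqueness follows by applying comparison on $(0,S)\times\Omega$ for each $S<T$. For admissible $u_0$, [DLT, Lemma 2.12 and Propositions 4.1, 4.3] provide a Perron envelope $U$ such that $U^*$ is a subsolution and $U_*$ a supersolution of (CD). These are bounded for $t\le S<T$. Comparison gives $U^*\le U_*$, so $U$ is a solution. ∎

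## 5. Proof of Corollary 2

Both (H1) and (H2) are local. In (a)–(c) we take $\xi=0$.

**(a)** By Jensen's inequality,
$$e^{\varepsilon\Lambda_h(t,z)}\le\frac1h\int_t^{t+h}\big(1+f(s,z)^{-\varepsilon}\big)ds,$$
which gives (H1). The flow provides a bi-Lipschitz chart in which $Z=\Psi(I\times N)$. Since $f^{-\varepsilon}\in L^1$, the set $Z$ is null, and hence so is $N$. This gives (H2).

**(b)** For some real spatial direction $e$ and some $k\ge1$, we have $|\partial_e^kg|\ge c>0$ near the point. The one-variable sublevel estimate gives $|\{|g|<s\}|\le Cs^{1/k}$ on segments parallel to $e$. So a negative power of $f$ is integrable, and (H1) follows as in (a). Moreover,
$$Z\subset\bigcup_{0\le i<k}\{\partial_e^ig=0,\ \partial_e^{i+1}g\ne0\},$$
which gives (H2).

**(c)** If $\omega(t,z)\ge2Ch$, then $\omega(t+s,z)\ge\omega(t,z)/(2C)$ for $0\le s\le h$. Otherwise $1/h\le2C(1+L(t,z))$. In both cases $\Lambda_h\le2C(1+L)$, so (H1) holds with $\varepsilon=1/(2C)$.

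If $f(t,z)=0$, then $\omega(t-s,z)\le Cs$. Thus $L(t-s,z)\ge1/(Cs)-1$, which is not integrable. So $Z_0$ is empty.

**(d)** Let $\xi$ be a large multiple of $\nabla_z\varrho(t_0,z_0)$. Then $\varrho(t+s,z+h\xi)\ge\varrho(t,z)$ locally, for $0\le s\le h$. Hence $\Lambda_h(t,z+h\xi)\le L(t,z)+2\log C$, which gives (H1). A zero with $\varrho<\sup\{\Gamma=0\}$ is interior to $Z$. So $Z_0$ lies in one level set of $\varrho$, which gives (H2).

**The last assertion.** Under (I), the maps $(t,z)\mapsto(t+s,\Phi(s,z))$ locally send $Z$ into $Z$ for small $|s|$. The $k$-fold iterates of $\Phi(s/k,\cdot)$ converge to the time-$s$ flow of the holomorphic field $X$. Since $Z$ is closed, it is invariant under the flow of $\partial_t+X$, and (a) applies. ∎

The explicit examples in [DP] are time-independent densities and densities $e^{-1/k^2}$ with $k(t,z)$ Lipschitz. For both, $\omega$ is Lipschitz in $t$, so (c) holds. Condition (c) is preserved by maxima and by factors bounded between positive constants. It therefore also covers their combinations $tf_1+(T-t)f_2$.

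## 6. Factors depending only on time

We use the following standard fact.

**One-sided tests.** *Let $w$ be a continuous supersolution. Suppose $q$ touches $w$ from below at $p_1=(t_1,z_1)$ relative to $\{t\le t_1\}$, and $Hq(p_1)>0$. Then the supersolution inequality holds for $q$ at $p_1$.*

To see this, minimise $w-q+|p-p_1|^4+\eta/(t_1-t)$ near $p_1$ in $\{t<t_1\}$, and let $\eta\downarrow0$. The minimum points tend to $p_1$, and the last term only lowers the time derivative of the test function.

**Lemma 9.** *Let $g\ge0$ be continuous on $[0,T]$ with $\log g\in L^1$, and put $P(t)=\int_0^t\log g$. Let $c$ be continuous, nondecreasing, and locally constant on $\{g>0\}$. Let $w$ be a continuous solution of (1) for a density $f_1$ and for $F_1(t,z,r)=F(t,z,r-P(t)+c(t))$. Then $u=w-P+c$ solves (1) for $gf_1$ and $F$.*

*Proof.* Where $g>0$, this is a $C^1$ change of unknown. Suppose $g(t_1)=0$ with $0<t_1<T$. The subsolution inequality holds at time $t_1$ because $u(t_1,\cdot)$ is psh.

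Suppose $q$ touches $u$ from below at $(t_1,z_1)$ with $Hq>0$. For every $m$, and for $t\le t_1$ close to $t_1$, we have $P(t)\ge P(t_1)+m(t_1-t)$. Hence
$$q+P(t_1)-c(t_1)+m(t_1-t)$$
is a one-sided lower test for $w$. This gives $\det Hq\le Ce^{-m}$ for all $m$, which is impossible. ∎

**Proof of Theorem 3.** Whenever $f(t_i,\cdot)\equiv0$, divide $f$ by $t-t_i$. This can be repeated only finitely often, because $f(\cdot,z)\not\equiv0$ for some $z$. We obtain $f=g(t)|f_1|$, where $g=\prod|t-t_i|^{k_i}$ and $f_1$ is real-analytic with no identically zero slice for $0\le t\le T$.

Each slice of $f_1$ vanishes to finite order and has a null zero set. So $|f_1|$ satisfies (b), and every $u_0$ is admissible for it. Solve (CD) for $|f_1|$, $F_1$, $\varphi+P$ and $u_0$, with $c=0$. Lemma 9 then gives a solution for $f$.

Between consecutive $t_i$, the density $f$ itself satisfies (b). Comparison on these intervals in succession, with continuity at their endpoints, gives uniqueness. ∎

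## 7. Proof of Theorem 4

Fix $1<\tau<\gamma$. Let $\mathcal C\subset[1,2]$ be the symmetric Cantor set whose $k$-th stage consists of $2^k$ intervals of length $2^{-k}(k+1)^{-\gamma}$. It has measure zero. Let $\nu$ be the measure on $\mathcal C$ giving each such interval mass $2^{-k}$. Put
$$c(t)=\nu((-\infty,t]),\qquad \Delta(t)=\operatorname{dist}(t,\mathcal C).$$
An interval shorter than those of stage $k$ meets at most two of them. Stage $k$ creates $2^{k-1}$ gaps, of length comparable to $2^{-k}k^{-\gamma-1}$. Consequently, for intervals $J$ with $|J|\le2$,
$$\nu(J)\le C|J|\log^\gamma\frac4{|J|},\qquad \int_0^3\log^\tau\frac2{\Delta}\,dt\le C\sum_{k\ge1} k^{\tau-\gamma-1}<\infty.\tag{9}$$

### Part 1: non-uniqueness

Let $\tilde\Delta$ be a regularised distance [St, Chapter VI]. It is smooth off $\mathcal C$, comparable to $\Delta$, and satisfies $|\tilde\Delta^{(k)}|\le C_k\Delta^{1-k}$. Normalise it so that $\tilde\Delta\le\frac12$ on $[0,3]$. Then
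$$f=g(t)=\exp\big(-\log^\tau(1/\tilde\Delta)\big)$$
is smooth and vanishes exactly on $\mathcal C$. By (9), $\log g\in L^1$. Take $u_0=|z|^2$ and $\varphi=1-P$, with $P$ as in Lemma 9. These data are admissible because $g(0)>0$.

For $\lambda\ge0$, let $w^\lambda$ solve (CD) with density $1$, initial value $|z|^2$ and lateral value $1-\lambda c$. Thus $w^0=|z|^2$. By Lemma 9, each
$$u^\lambda=w^\lambda-P+\lambda c$$
solves (CD) for $f,\varphi,u_0$.

Suppose $u^\lambda=u^0$ for some $\lambda>0$. Then $w^\lambda=|z|^2-\lambda c$. Let $t_1$ maximise $c(t)-t/4$ on $[0,2]$. Since $c(2)=1$, we have $t_1>0$. The function $|z|^2-\lambda c(t_1)+\lambda(t_1-t)/4$ is a one-sided lower test for $w^\lambda$. This gives $1\le e^{-\lambda/4}$, which is false.

So $u^\lambda\ne u^0$ for all $\lambda>0$. Comparison gives $|w^\lambda-w^0|\le\lambda$, so $u^\lambda\to u^0$ uniformly as $\lambda\to0$. Hence there are infinitely many solutions. ∎

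The same proof works when $g$ is the distance to the middle-thirds Cantor set in $[1,2]$ and $c$ is its Cantor function. Then $g^{-\varepsilon}\in L^1$ for small $\varepsilon$, so (H1) holds. Thus (H2) cannot be omitted from Theorem 1.

### Part 2: non-existence

Let $P(t)=\int_0^{\min(t,1)}\log f$, which is finite since $\beta<1$. Take $u_0=|z|^2$ and $\varphi=1-P$. These data are admissible because $f(0)>0$.

Suppose $u$ solves (CD). Since $f>0$ for $t<1$, comparison gives $u=|z|^2-P$ there. So $u(1,z)=\varphi(1)-1+|z|^2$.

For $t>1$ the density is zero, and comparison holds by (c). Applied to the subsolution $\varphi(1)-\eta/(t-1+\eta)$, with $\eta\downarrow0$, it gives $u\ge\varphi(1)$ for $t>1$. This contradicts continuity at $(1,0)$. ∎

### Part 3: a stationary zero set

**The subsolution and the density.** Let $\rho_s$ be a standard mollifier on $\mathbb R$, supported in $[-s,s]$. Put
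$$b(t,z)=(c*\rho_{y^6})(t)\ \text{ if }y\ne0,\qquad b(t,z)=c(t)\ \text{ if }y=0.$$
By (9), $c$ is $\frac12$-Hölder. Hence $|b-c|\le C|y|^3$, and $|\partial_s^k(c*\rho_s)|\le Cs^{1/2-k}$ for $k=1,2$. It follows that $|\partial_yb|\le Cy^2$ and $|\partial_y^2b|\le C|y|$. So $b$ is continuous, and is $C^2$ in $z$ with bounded Hessian. Fix $a\ge1$ with $Hb+a\,\mathrm{Id}\ge\mathrm{Id}$.

For $y\neq0$, (9) also gives
$$0\le b_t\le C\log^\gamma(1/|y|),\qquad b_t=0\ \text{ if }y^6<\Delta(t).\tag{10}$$
For a large $M\ge1$, define
$$u=M(b+ay),\qquad f=\exp\big(-Mb_t-\log^\tau(1/|y|)\big),$$
with $f=0$ on $\{y=0\}$. Each derivative of the exponent is bounded by a negative power of $|y|$, while $f$ decays faster than every power of $|y|$. So $f$ is smooth. By (10), it has the stated lower bound.

Off $\{y=0\}$ we have $\det Hu\ge1\ge e^{u_t}f$. On $\{y=0\}$ the density vanishes, and $u$ is psh in $z$. Thus $u$ is a subsolution.

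**The supersolution.** Put
$$A=M(1+a),\qquad x=\log(4|z|^2),\qquad d(t)=\Delta(t)/A\le\tfrac12 .$$
Fix a smooth convex $V$ with $V=0$ on $(-\infty,1]$ and $V'=1$ on $[2,\infty)$. Interpret $dV(x/d)$ as $x_+$ when $d=0$, and as $0$ at $z=0$. Since $|V(s)-sV'(s)|\le2$, this function is $2$-Lipschitz in $d$. Define
$$v=A\,d\,V(x/d)+2+\int_0^t\ell(s)\,ds,\qquad \ell=C_1\log^\tau(4A/\Delta).$$
By (9), $v$ is continuous. Its first term is $2$-Lipschitz in $t$, and $v\ge Ax_+$.

At times in $\mathcal C$, the left time derivative of $v$ is $+\infty$, so there are no lower test functions. At other times, a lower test $q$ with $Hq>0$ satisfies $q_t\ge\ell-2$ and $Hq\le Hv$.

Outside the layer $d\le x\le2d$ we have $\det Hv=0$, because $\det Hx=0$. So the test point lies in the layer. There $d/4\le y\le d$, and (10) gives $b_t=0$. Therefore
$$\log\det Hv-\log f\le n\log(CA/d)+\log^\tau(4/d)\le\ell-2$$
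for a suitable $C_1$ depending only on $n$, $V$ and $\tau$. Thus $v$ is a supersolution.

**Failure of comparison.** At $t=0$ we have $b=0$. Since $y=(e^x-1)/4\le x_+$ on $\overline\Omega$, it follows that $u\le Ax_+\le v$ there. On $|z|=1$ we have $u\le A\le v$.

At $t=2$ and $|z|=\frac12$, however, $u=M$, while $v=O(\log^\tau M)$ by (9). For large $M$, comparison fails. ∎
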